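\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Question}{Question}

\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\TT{\mathbb T}
\def\cZ{\mathcal Z}\def\cK{\mathcal K}\def\cW{\mathcal W}
\def\cY{\mathcal Y}\def\cA{\mathcal A}
\def\e{\varepsilon}\def\tf{\tilde f}\def\tg{\tilde g}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{Centralizers of weakly partially hyperbolic\\ derived-from-Anosov diffeomorphisms of $\TT^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

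\begin{abstract}
Let $f$ be a smooth, weakly partially hyperbolic, almost dynamically coherent diffeomorphism of $\TT^3$ homotopic to an Anosov automorphism. We prove that the smooth centralizer of $f$ is virtually trivial unless $f$ is smoothly conjugate to that automorphism. This extends a theorem of Gan, Shi, Xu and Zhang to two-dimensional center and to complex eigenvalues. In this generality the dichotomy fails for the $C^r$ centralizer, for every finite $r$. Its rigidity half holds for every dominated splitting.
\end{abstract}

\section{Introduction}

For $f\in\Diff^r(M)$, let $\cZ^r(f)$ be the group of $C^r$ diffeomorphisms that commute with $f$. This group is \emph{virtually trivial} if $\langle f\rangle$ has finite index in it. Smale expected typical centralizers to be trivial, which is a theorem for $r=1$ \cite{BCW}. Conversely, in the presence of hyperbolicity a large centralizer should force $f$ to be algebraic. For Anosov maps of tori this follows from global rigidity of higher rank actions \cite{RHW}. Partially hyperbolic results include \cite{DWX,BG,Sa} and, recently, \cite{Pe,WW}; a general program is laid out in \cite{DWWX}. These results concern perturbations of algebraic systems, or maps with both a strong stable and a strong unstable bundle.

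A diffeomorphism $f$ of $\TT^3$ is \emph{derived-from-Anosov} (DA) if its linear part $L_f\in GL(3,\ZZ)$ is hyperbolic. Our starting point is the following global result.

\begin{Theorem}[Gan, Shi, Xu and Zhang \cite{GSXZ}]\label{t.gsxz}
Let $r\in(1,\infty]$, and let $f\in\Diff^r(\TT^3)$ be a DA-diffeomorphism with a partially hyperbolic splitting $E^s\oplus E^c\oplus E^u$ into three line bundles. Then either $\cZ^r(f)$ is virtually trivial, with at most $|\det(L_f-\Id)|$ elements homotopic to the identity, or $f$ is $C^{r-\e}$-conjugate to $L_f$ for all $\e>0$.
\end{Theorem}

Here and below $\infty-\e=\infty$. The hypothesis forces $L_f$ to have real spectrum, and the proof is organized around accessibility, which involves both strong foliations. The authors of \cite{GSXZ} ask what happens for weakly partially hyperbolic maps whose linear part has complex eigenvalues.

Suppose that $f$ has a dominated splitting. Replacing $f$ by $f^{-1}$ if necessary, we always write it as
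\[
T\TT^3=E\oplus F,\qquad \dim E=2,\quad \dim F=1,\qquad
\|Df^N|_{E(x)}\|\le\tfrac12\|Df^N|_{F(x)}\|
\]
for some $N$ and all $x$. The map is \emph{weakly partially hyperbolic} if $F$ is uniformly expanded (\emph{type u}) or $E$ is uniformly contracted (\emph{type s}). In type u the dynamics along $E$ may be chaotic. Following Potrie \cite{Po}, we call $f$ \emph{almost dynamically coherent} if some foliation, not necessarily invariant, is transverse to $F$. This is automatic in type s, and also for the maps of Theorem~\ref{t.gsxz} \cite{BI}. It is an open and closed condition in type u \cite{Po}.

\begin{thmA}\label{A}
Let $f\in\Diff^\infty(\TT^3)$ be a weakly partially hyperbolic, almost dynamically coherent DA-diffeomorphism. Then at most $|\det(L_f-\Id)|$ elements of $\cZ^\infty(f)$ are homotopic to the identity, and
\begin{itemize}
\item either $\cZ^\infty(f)$ is virtually trivial,
\item or $f$ is $C^\infty$-conjugate to $L_f$.
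\end{itemize}
If $L_f$ has non-real eigenvalues, then $\cZ^\infty(f)$ is virtually trivial.
\end{thmA}

This is the case $r=\infty$ of a statement in finite regularity. Let $\lambda_f$ be the least modulus of an expanding eigenvalue of $L_f$, and put
\[
\Lambda_f=\lim_{n\to\infty}\|Df^{-n}\|_{C^0}^{1/n},\qquad
r_0(f)=\frac{2\log\Lambda_f}{\log\lambda_f}.
\]

\begin{thmA}\label{B}
Let $r\in(1,\infty]$, and let $f\in\Diff^r(\TT^3)$ be a DA-diffeomorphism. Assume that $f$ is of type s, or that $f$ is of type u, almost dynamically coherent, and $r>r_0(f)$. Then $\cZ^r(f)$ embeds in the affine centralizer of $L_f$, and it has at most $|\det(L_f-\Id)|$ elements homotopic to the identity. Either it is virtually trivial, or $L_f$ has real spectrum and $f$ is $C^{r-\e}$-conjugate to $L_f$ for all $\e>0$.
\end{thmA}

The rigidity half needs neither a uniform bundle, nor a foliation, nor a threshold on $r>1$.

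\begin{thmA}\label{C}
Let $r\in(1,\infty]$, and let $f\in\Diff^r(\TT^3)$ be a DA-diffeomorphism with a dominated splitting. If some $g\in\cZ^r(f)$ satisfies $L_g^m\notin\langle L_f\rangle$ for all $m\ne0$, then $f$ is $C^{r-\e}$-conjugate to $L_f$ for all $\e>0$.
\end{thmA}

In view of Theorem~\ref{t.gsxz}, one might expect Theorem~\ref{B} to hold in type u for all $r>1$. This is false: no finite threshold works for all $f$.

\begin{thmA}\label{D}
For every finite $r\geq1$ there is an almost dynamically coherent DA-diffeomorphism $f\in\Diff^\infty(\TT^3)$ of type u, whose linear part has non-real eigenvalues, such that $\cZ^r(f)$ contains a nontrivial flow.
\end{thmA}

\begin{Remark}
\begin{enumerate}
\item The maps of Theorem~\ref{D} have uncountable $C^r$ centralizer, so they are not even topologically conjugate to $L_f$. By Theorem~\ref{A}, their $C^\infty$ centralizer is virtually trivial.
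\item Without domination the dichotomy fails, since a DA-diffeomorphism can be the identity on a ball. Theorem~\ref{C} also fails, by the blow-up examples in \cite{KRH1}.
\end{enumerate}
\end{Remark}

The main step concerns a symmetry $g$ that preserves each fiber of the semi-conjugacy to $L_f$. Taylor approximation shows that the sets where $g$ moves points by more or less than $\e$ have few connected pieces, a device borrowed from Yomdin \cite{Y}. A long unstable segment must visit one piece twice. Hence both sets extend to large scale, and in a plane tangent to $E$ they are forced to cross. Theorem~\ref{C} builds on the nonuniform measure rigidity of Kalinin, Katok and Rodriguez Hertz \cite{KK,KRH1,KRH2}. The example is inspired by the Arnoux--Yoccoz map \cite{AY} and by plane sections of triply periodic surfaces \cite{DD}.

We do not treat $r=1$ in Theorems~\ref{B} and~\ref{C}, and we have not been able to remove the transverse foliation in type u. By Theorem~\ref{C}, only fiber-preserving symmetries could give a negative answer to the following question.

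\begin{Question}
Does the dichotomy of Theorem~\ref{A} hold for every smooth DA-diffeomorphism of $\TT^3$ with a dominated splitting?
\end{Question}

\section{Preliminaries}

Throughout, $f$ is a DA-diffeomorphism, $\tf$ is a lift to $\RR^3$, and $L=L_f$. The letter $C$ denotes positive constants that may change from line to line.

\subsection{The semi-conjugacy and the centralizer}

The characteristic polynomial of $L$ is irreducible, since it has no root $\pm1$. Thus real eigenforms of $L$ are injective on $\ZZ^3$, and no eigenvector lies in a rational plane. By \cite{F} there is a continuous surjection $H:\RR^3\to\RR^3$ such that $H\tf=LH$ and $H-\Id$ is periodic. It induces a map $h$ of $\TT^3$.

\begin{Lemma}\label{l.affine}
There is a homomorphism $g\mapsto A_g$ from $\cZ^1(f)$ to the affine centralizer of $L$ such that $hg=A_gh$. The linear part of $A_g$ is $L_g$. If $A_g=\Id$, then $g$ has a lift $\tg$ that satisfies $H\tg=H$ and commutes with $\tf$ and with $\ZZ^3$.
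\end{Lemma}

\begin{proof}
For any lift $\tg$ we have $\tf\tg=\tg\tf+n$ with $n\in\ZZ^3$. The bounded map $\phi=H\tg-L_gH$ satisfies $\phi\tf=L\phi-n$. Since $L$ is hyperbolic, $\phi$ is the constant $(L-\Id)^{-1}n$. This defines $A_g$, and surjectivity of $h$ gives the algebraic properties. If $A_g=\Id$, choose the lift with $\phi=0$; then $n=0$.
\end{proof}

Let $\cK^r(f)\subset\cZ^r(f)$ be the kernel of this homomorphism. For $g\in\cK^r(f)$, the symbol $\tg$ always denotes the lift above. All its powers lie within $2\|H-\Id\|_{C^0}$ of the identity.

Exactly $|\det(L-\Id)|$ translations commute with $L$. By Dirichlet's unit theorem, the centralizer of $L$ in $GL(3,\ZZ)$ is abelian, of rank two if the spectrum is real and of rank one otherwise. Recall also that $\cZ^1(f)$ preserves every dominated splitting of $f$ \cite[Lemma 13]{DWX}, and hence the strong foliations.

\subsection{Invariant foliations}

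Let $f$ be weakly partially hyperbolic and almost dynamically coherent. Then $E$ is tangent to an invariant foliation $\cW$, and in $\RR^3$ the following hold.
\begin{itemize}
\item In type u, every leaf of $\cW$ meets every unstable leaf exactly once \cite[Theorem A]{Po}.
\item In type s, $\cW$ is the stable foliation, which has no holonomy. Therefore every leaf of $\cW$ meets exactly once every leaf of any fixed smooth transverse one-dimensional foliation $\cY$ \cite[Chapter VIII]{HH}.
\end{itemize}
In both cases the lifted leaves of $\cW$ are properly embedded planes, and their leaf space is a line.

\begin{Lemma}\label{l.u}
There is a linear form $\ell\neq0$, with $\ell L=\lambda\ell$ and $\lambda\in\RR$, such that $u=\ell H$ is constant on the leaves of $\cW$ and monotone on the leaf space. In type u, the function $u$ is strictly monotone on the leaf space and $|\lambda|>1$.
\end{Lemma}

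\begin{proof}
The action of $\ZZ^3$ on the leaf space has no global fixed point, since no surface has fundamental group $\ZZ^3$. It preserves orientation, because the unique fixed point of a reversing element would be global. Such an abelian action preserves a nonzero Radon measure. The resulting translation number $\ell:\ZZ^3\to\RR$ is nonzero and is determined by the action up to scale \cite[Section 2.2]{N}. As $\tf$ normalizes the action, $\ell L=\lambda\ell$ for some $\lambda$.

Hence $\ell(\ZZ^3)$ is dense and the measure has no atoms. Its distribution function gives a continuous monotone $u$ with $u(x+\gamma)=u(x)+\ell(\gamma)$. By density of $\ell(\ZZ^3)$, two such functions differ by a constant, so we can normalize $u\tf=\lambda u$. Then $u-\ell H$ is bounded and is multiplied by $\lambda$ under $\tf$. It therefore vanishes.

In type u, the function $u$ is unbounded on every unstable half-leaf. By compactness it varies by at least $1$ on all sufficiently long unstable segments. Iterating a short segment gives both remaining assertions.
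\end{proof}

\subsection{Actions with Cartan homotopy data}

Let $\alpha$ be a $C^r$ action of $\ZZ^2$ on $\TT^3$, $r>1$. Suppose that $h\alpha=\alpha_0h$, where $\alpha_0$ is a linear action and $\alpha_0(a)$ is hyperbolic for every $a\neq0$. Then $\alpha_0$ has a real eigenbasis $e_1,e_2,e_3$. Its Lyapunov functionals $\chi_1,\chi_2,\chi_3$ are pairwise independent and have sum zero.

\begin{Theorem}[\cite{KK,KRH1}, {\cite[Proposition 7.2]{KRH2}}]\label{t.kk}
The action $\alpha$ has an ergodic absolutely continuous invariant measure $\mu$ with $h_*\mu=\Leb$ and Lyapunov exponents $\chi_1,\chi_2,\chi_3$. For $a\ne0$ and $\mu$-almost every $x$, regular points have full volume in the Pesin stable manifold of $x$ for $\alpha(a)$. Moreover, $H$ maps each lift of this manifold bijectively onto a translate of the stable space of $\alpha_0(a)$.
\end{Theorem}

We also use three general facts.
\begin{itemize}
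\item[(F1)] Let $\psi$ be a nonzero Lyapunov functional of an ergodic $\alpha$-invariant measure. Almost every point lies on a manifold of positive dimension that is contained in its stable manifold for every $\alpha(a)$ with $\psi(a)<0$ \cite{BRHW}.
\item[(F2)] If a continuous subadditive sequence over a homeomorphism of a compact metric space has negative exponent for every ergodic measure, then its terms are eventually negative everywhere \cite{SS}.
\item[(F3)] If all periodic orbits of a transitive $C^r$ Anosov diffeomorphism of a torus, $r>1$, have the same Lyapunov spectrum, then each gap in this spectrum comes from a dominated splitting \cite{DG}.
\end{itemize}

\section{Triviality and rigidity: proof of Theorems \ref{A}, \ref{B} and \ref{C}}

\subsection{Fiber-preserving symmetries in type u}

\begin{Proposition}\label{p.u}
Let $f$ be of type u and almost dynamically coherent. If $r\geq 1$ and $r>r_0(f)$, then $\cK^r(f)=\{\Id\}$.
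\end{Proposition}

We may assume that $r$ is finite. Since $|\lambda|\ge\lambda_f$, we can fix $\Lambda>\Lambda_f$ with
\begin{equation}\label{e.choice}
\Lambda^{2/r}<|\lambda|.
\end{equation}
The level sets $P_c=\{u=c\}$ are the leaves of $\cW$. Let $\varphi_t$ be the continuous flow along unstable leaves defined by $u(\varphi_tx)=u(x)+t$. It commutes with $\ZZ^3$, and $\tf\varphi_t=\varphi_{\lambda t}\tf$. Let $e$ be the eigenvector with $Le=\lambda e$ and $\ell(e)=1$.

\begin{Lemma}\label{l.drift}
Uniformly in $x$, one has $\varphi_t(x)=x+te+o(|t|)$ as $|t|\to\infty$.
\end{Lemma}

\begin{proof}
Let $\ell'$ be a possibly complex eigenform for another eigenvalue $\lambda'$. We have $|\lambda'|\neq|\lambda|$: otherwise either $\lambda'=-\lambda$ and the third eigenvalue is an integer, or all three eigenvalues have modulus one. The function
\[
m(t)=\sup_x|\ell'H(\varphi_tx)-\ell'H(x)|
\]
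satisfies $m(t)\le C(1+|t|)$ and $m(\lambda t)=|\lambda'|m(t)$. Thus $m(t)=o(|t|)$ if $|\lambda'|<|\lambda|$, and $m=0$ if $|\lambda'|>|\lambda|$. Since $H-\Id$ is bounded, the lemma follows.
\end{proof}

Fix $g\in\cK^r(f)$, and put
\[
\delta(x)=|\tg(x)-x|,\qquad U=\{\delta>0\}.
\]
The map $\tg$ preserves $u$ and the unstable foliation, so it commutes with $\varphi$. Hence $U$ is invariant under $\varphi$, $\tf$ and $\ZZ^3$. Commutation with $\tf$ also gives
\begin{equation}\label{e.delta}
\delta(\tf^{-n}x)\le C\Lambda^n\delta(x)\qquad(n\ge0).
\end{equation}
The smoothness of $g$ enters only through the next lemma.

\begin{Lemma}\label{l.count}
There is $C_0$ with the following property. Let $0<\e<1$ and $T\ge C_0\e^{-2/r}$, and let $\sigma=\varphi_{[0,T]}(x)$. Suppose that $\delta>3\e$ on $\sigma$ (respectively, $\delta<\e$ on $\sigma$). Then the $2$-neighborhood of $\sigma$ contains a path from some point $y$ to $y+\gamma$, with $\gamma\in\ZZ^3\setminus\{0\}$, along which $\delta\ge\e$ (respectively, $\delta\le3\e$).
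\end{Lemma}

\begin{proof}
Divide $\{0\}\times[0,1]^2$ into at most $C\e^{-2/r}$ squares, on each of which $\tg-\Id$ is within $\e$ of its Taylor polynomial $p$ of degree $\lfloor r\rfloor$. Inside a square, the semialgebraic sets $\{|p|\le2\e\}$ and $\{|p|>2\e\}$ have a number of path components bounded in terms of $r$ alone \cite{BCR}. We obtain at most $C\e^{-2/r}$ path-connected pieces. On each piece, either $\delta\le3\e$ everywhere or $\delta\ge\e$ everywhere.

The first coordinate of $e$ is nonzero. By Lemma~\ref{l.drift}, $\sigma$ therefore meets at least $T/C$ of the planes $\{x_1=j\}$, $j\in\ZZ$. For large $C_0$ there are points $y,y'\in\sigma$, in different planes, that lie in integer translates $B$ and $B+\gamma$ of the same piece. Follow $\sigma$ from $y$ to $y'$, and then go to $y+\gamma$ inside $B+\gamma$. The hypothesis on $\sigma$ determines which of the two bounds holds on $B$.
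\end{proof}

\begin{Claim}\label{c.loop}
If $U\ne\emptyset$, then for every $c$ and every $z\in P_c$ there is a loop $\omega\subset U\cap P_c$ such that $z$ lies in a bounded component of $P_c\setminus\omega$.
\end{Claim}

\begin{proof}
Take a nontrivial compact unstable segment in $U$. Its $n$-th iterate has $u$-length at least $|\lambda|^n/C$, and $\delta\ge\Lambda^{-n}/C$ on it by \eqref{e.delta}. By \eqref{e.choice}, Lemma~\ref{l.count} applies for large $n$. Concatenating translates of the resulting path gives $\beta:\RR\to U$ with $\beta(s+1)=\beta(s)+\gamma$ and $\gamma\ne0$.

The vectors $\gamma$, $L\gamma$, $e$ are independent, and
\[
\varphi_t\beta(s)-\tf\beta(s')=s\gamma-s'L\gamma+te+o(|t|)+O(1).
\]
This map of $(s,s',t)\in\RR^3$ is proper and has degree $\pm1$, so it vanishes somewhere. As $U$ is $\varphi$-invariant, $\beta$ and $\tf\beta$ lie in the same component of $U$. That component is invariant under translation by $\gamma$ and by $L\gamma$. Consequently, for each integer $m\geq1$ it contains a loop $\omega_m$ that follows the boundary of the parallelogram $\{s\gamma+s'L\gamma:|s|,|s'|\le m\}$ at a distance bounded independently of $m$.

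Define $p_c(x)=\varphi_{c-u(x)}(x)\in P_c$, and let $\pi$ be the linear projection onto $\ker\ell$ along $e$. The restriction $\pi|_{P_c}$ is proper. Choose a compact connected set $D\subset P_c$ containing $z$ and $P_c\cap\pi^{-1}(0)$. By Lemma~\ref{l.drift}, $\pi p_c(x)=\pi x+o(|x|)$. For large $m$, the loop $\omega=p_c\omega_m\subset U$ therefore misses $D$, and $\pi\omega$ has winding number $\pm1$ about $0$. If $D$ lay in the unbounded component of $P_c\setminus\omega$, then $\omega$ would be null-homologous in $P_c\setminus D$, and this winding number would vanish.
\end{proof}

\begin{Claim}\label{c.path}
There are paths $\beta_k$, starting in $[0,1]^3$, whose endpoints tend to infinity and which satisfy $\max_{\beta_k}\delta\to0$ and $\operatorname{osc}_{\beta_k}u\to0$.
\end{Claim}

\begin{proof}
The map $\tg$ preserves the orientation of $\RR^3$ and both sides of $P_0$. It thus restricts to an orientation-preserving homeomorphism of the plane $P_0$ with bounded orbits. By Brouwer's theorem it has a fixed point $x$. Hence $\delta=0$ on the whole unstable leaf of $x$.

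Given $\eta\in(0,1)$, apply Lemma~\ref{l.count} to this leaf with $\e=\eta\Lambda^{-n}$ and $T=C_0\e^{-2/r}$. Pull the resulting path back by $\tf^n$. On the new path $\delta\le C\eta$, by \eqref{e.delta}. The oscillation of $u$ on it is at most $(T+C)|\lambda|^{-n}$, which tends to $0$ as $n\to\infty$ by \eqref{e.choice}.

Letting $\eta\to0$ and translating by $\ZZ^3$, we get paths $\beta_k$ from $y_k\in[0,1]^3$ to $y_k+\gamma_k$, with $\gamma_k\in\ZZ^3\setminus\{0\}$, that satisfy both estimates. In particular $\ell(\gamma_k)\to0$. Since $\ell$ is injective on $\ZZ^3$, it follows that $|\gamma_k|\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.u}]
Suppose that $U\ne\emptyset$. Pass to a subsequence in Claim~\ref{c.path} whose starting points converge to some $z\in P_c$, and take the loop $\omega$ of Claim~\ref{c.loop}. The uniform distance between $p_c\beta_k$ and $\beta_k$ tends to zero. Thus $p_c\beta_k$ starts near $z$ and ends far away, and so it meets $\omega$ for large $k$. Since $\delta$ is uniformly continuous, $\inf_\omega\delta=0$. This is impossible, because $\omega$ is a compact subset of $U$.
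\end{proof}

\subsection{Fiber-preserving symmetries in type s}

Here a distortion argument in the tradition of Denjoy and Kopell suffices.

\begin{Proposition}\label{p.s}
If $f$ is of type s and of class $C^r$ with $r>1$, then $\cK^1(f)=\{\Id\}$.
\end{Proposition}

\begin{proof}
Let $g\in\cK^1(f)$. By compactness, $u$ varies by at least $1$ on all sufficiently long $\cY$-segments. Consider two points of one stable leaf at bounded distance in $\RR^3$. Projecting the straight segment between them to the leaf along $\cY$ shows that their leafwise distance is uniformly bounded.

Suppose that $\tg$ preserves the stable leaf of $x$. It then preserves the leaf of $\tf^{-n}x$, and moves that point a bounded leafwise distance. Applying $\tf^n$ and letting $n\to\infty$ gives $\tg x=x$. It is therefore enough to show that $\tg$ preserves every leaf.

All but countably many level sets of $u$ are single leaves, and $\tg$ preserves these. Every other level set is a \emph{gap} bounded by two leaves. A boundary leaf of a gap is accumulated by single-leaf level sets, so $\tg=\Id$ and $D\tg=\Id$ along it.

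Fix a gap $G$ with a boundary leaf $P$. For $z\in\tf^{-n}P$, let $w(z)$ be the length of the $\cY$-segment from $z$ across $\tf^{-n}G$. These lengths are uniformly bounded. Each gap embeds in $\TT^3$, because $\ell$ is injective on $\ZZ^3$, and so has volume at most one. Hence $\int_{\tf^{-n}P}w\le C$. The map $\tf^{-n}$ expands leaf area exponentially, so there is $\kappa<1$ with
\[
\int_P w(\tf^{-n}z)\,dz\le C\kappa^{2n}.
\]
For almost every $z\in P$ we thus have $w(\tf^{-n}z)=O(\kappa^n)$. Fix such a point $z$.

Replacing $G$ and $z$ by backward iterates, we may assume that all these widths are small. By transversality there is an arc $I_0$, tangent to $F$, that starts at $z$ and crosses $G$. The arcs $I_n=\tf^{-n}I_0$ have length $|I_n|\le Cw(\tf^{-n}z)=O(\kappa^n)$. The bundle $F$ is H\"older continuous, so the maps $\tf^n:I_n\to I_0$ have uniformly bounded distortion.

Let $g_n(y)$ be the point where the stable leaf of $\tg y$ meets $I_n$. The map $\tg$ is tangent to the identity at the endpoints of $I_n$, and $D\tg$ is uniformly continuous. Hence $|\tg y-y|=o(|I_n|)$ on $I_n$, and by transversality $g_n$ moves points by $o(|I_n|)$. Since $g_0=\tf^ng_n\tf^{-n}$, bounded distortion gives $g_0=\Id$. So $\tg$ preserves every leaf of $G$.
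\end{proof}

\subsection{Linear parts of rank two: rigidity}

Let $f$ and $g$ be as in Theorem~\ref{C}. The matrices $L$ and $L_g$ generate a copy of $\ZZ^2$. So $L$ has real spectrum, and every nontrivial element of this group is hyperbolic. The map $A_g$ permutes the fixed points of $L$, so after replacing $g$ by a power we may assume $A_g=L_g$.

We obtain an action $\alpha$ to which Theorem~\ref{t.kk} applies, and which preserves $E$ and $F$. Label the exponents of $\mu$ so that $\chi_3$ corresponds to $F$. Fix $a\in\ZZ^2$ with
\[
\chi_1(a)<\chi_2(a)<0<\chi_3(a).
\]

\begin{Lemma}\label{l.homeo}
The map $h$ is a homeomorphism.
\end{Lemma}

\begin{proof}
Write $H=(v,u)$, where $v$ takes values in $\RR e_1\oplus\RR e_2$ and $u$ in $\RR e_3$. Let $P$ and $J$ be lifts of a typical stable and a typical unstable manifold of $\alpha(a)$. They are tangent to $E$ and $F$ at regular points, hence everywhere. By Theorem~\ref{t.kk} and invariance of domain, $v|_P$ and $u|_J$ are homeomorphisms onto a plane and a line, while $u|_P$ and $v|_J$ are constant. In particular $P$ and $J$ are properly embedded. Call their integer translates \emph{good planes} and \emph{good lines}.

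Since $H-\Id$ is bounded, every good line has intersection number $\pm1$ with every good plane. The projections of $\ZZ^3$ to the two factors are dense. So the intersection points are dense in each good plane and in each good line. Consequently, the union of the good planes and the union of the good lines have the same closure $S$.

By the Arzel\`a--Ascoli theorem, every $x\in S$ is an interior point of a disc in $S$ tangent to $E$, and of an arc in $S$ tangent to $F$. If $S\neq\RR^3$, some open ball disjoint from $S$ touches $S$ at a point $x$. The tangent plane to its boundary at $x$ would then contain both $E(x)$ and $F(x)$. Therefore $S=\RR^3$.

Given $x\in\RR^3$, take a limit $J_x:\RR\to\RR^3$ of good lines, parametrized by arc length, with $J_x(0)=x$. This curve is tangent to $F$. Along it, $v$ is constant and $u$ is monotone. A good plane separates $\RR^3$, and oriented $F$-curves cross it in only one direction. So $J_x$ meets each good plane at most once.

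Good planes are dense and contain plaques of uniform size. Hence every subarc of $J_x$ meets one, and $J_x$ is proper, since otherwise it would cross some plaque twice. It follows that $u$ tends to opposite infinities at the two ends, and that $J_x$ meets every good plane.

The point where $J_x$ meets a given good plane is determined by $v(x)$, and these points are dense in $J_x$. Thus the image of $J_x$ depends only on $v(x)$. Distinct good planes have distinct values of $u$, so $u$ is strictly monotone on $J_x$. This proves that $H$ is injective.
\end{proof}

The next lemma is a form of the Weyl chamber wall argument of Katok and Spatzier \cite{KS}.

\begin{Lemma}\label{l.cocycle}
Let $c:\ZZ^2\times\TT^3\to\RR$ be a continuous cocycle over $\alpha_0$. The linear functional $c_\nu(b)=\int c(b,x)\,d\nu(x)$ is the same for all $\alpha_0$-invariant probability measures $\nu$.
\end{Lemma}

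\begin{proof}
Fix $i$ and $\e>0$. Choose a path $0=a_0,a_1,\dots$ in $\ZZ^2$, with unit steps, that stays at bounded distance from $\ker\chi_i$ and satisfies $a_n/n\to a_\infty\ne0$. Let $\nu_R$ be the average of the translates of $\nu$ by $se_i$, $|s|\le R$. By unique ergodicity of the linear flow, $\nu_R\to\Leb$ as $R\to\infty$. Also $\alpha_0(a_j)_*\nu_R=\nu_{R_j}$ with $R_j\ge R/C$. Summing $c$ along the path, we get, for a large fixed $R$,
\[
\Big|\int c(a_n,x)\,d\nu_R(x)-c_{\Leb}(a_n)\Big|\le\e n .
\]
Now choose $b\in\ZZ^2$ with $\chi_i(b)$ very negative. For $|s|\le R$, the images of $x$ and $x+se_i$ under $\alpha_0(a_j+b)$ are then as close as we wish, uniformly in $j$. The identity
\[
c(a_n,x)=c(a_n,\alpha_0(b)x)+c(b,x)-c(b,\alpha_0(a_n)x)
\]
therefore gives $|c(a_n,x+se_i)-c(a_n,x)|\le\e n+C(b)$. Hence $|c_\nu(a_\infty)-c_{\Leb}(a_\infty)|\le2\e$. So $c_\nu=c_{\Leb}$ on each line $\ker\chi_i$, and these lines span $\RR^2$.
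\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\nu$ be an ergodic $\alpha$-invariant measure, with exponents $\psi_1,\psi_2$ along $E$ and $\psi_3$ along $F$. Using the conjugacy $h$, apply Lemma~\ref{l.cocycle} to the logarithms of the Jacobians along $E$ and along $F$. Comparing $\nu$ with $\mu$ gives
\[
\psi_3=\chi_3,\qquad \psi_1+\psi_2=\chi_1+\chi_2 .
\]
Suppose that $\psi_j\ne0$. The map $H$ sends the manifold given by (F1) injectively into a translate of the intersection of the stable spaces of all $\alpha_0(b)$ with $\psi_j(b)<0$. This intersection is trivial unless $\psi_j$ is a positive multiple of some $\chi_i$. So each $\psi_j$ is a nonnegative multiple of some $\chi_i$, and the displayed sum forces $\{\psi_1,\psi_2\}=\{\chi_1,\chi_2\}$.

On the space of $\alpha(a)$-invariant measures, the top exponent along $E$ is affine, upper semicontinuous and invariant under $\alpha$. Averaging over $\ZZ^2$ shows that it is always at most $\chi_2(a)<0$. In the same way, the exponent along $F$ is always $\chi_3(a)>0$. By (F2), $\alpha(a)$ is Anosov. It is transitive by Lemma~\ref{l.homeo}.

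Periodic points of $\alpha(a)$ have finite $\alpha$-orbits, so their exponents are the three distinct numbers $\chi_i(a)$. By (F3), $\alpha(a)$ is partially hyperbolic with three line bundles. Its centralizer contains $\ZZ^2$, so Theorem~\ref{t.gsxz} gives a $C^{r-\e}$ conjugacy to $\alpha_0(a)$. Two topological conjugacies to $\alpha_0(a)$ differ by an affine map \cite{AP}. Hence $h$ is a $C^{r-\e}$ diffeomorphism, and it conjugates $f$ to $L$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
By Propositions~\ref{p.u} and~\ref{p.s}, the homomorphism $g\mapsto A_g$ is injective on $\cZ^r(f)$. It sends the elements homotopic to the identity to translations commuting with $L$, which gives the bound. If the group $\{L_g:g\in\cZ^r(f)\}$ has rank one, then $\langle f\rangle$ has finite index in $\cZ^r(f)$. This is always the case when $L$ has non-real eigenvalues. If the rank is two, Theorem~\ref{C} applies.
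\end{proof}

\section{Failure in finite regularity: proof of Theorem \ref{D}}

We first build a map that is a product on a thickened surface. We then modify it in the transverse direction.

\begin{Proposition}\label{p.collar}
There is a smooth DA-diffeomorphism $f$ of type u with the following properties.
\begin{itemize}
\item The bundle $F$ is transverse to a fibration by tori, and $L_f$ has non-real eigenvalues.
\item There are a compact surface $V$ with boundary and an embedding $V\times[-\eta,\eta]\subset\TT^3$ on which $f(b,s)=(f_0(b),s)$.
\item The map $f_0$ sends $V$ into its interior and has a hyperbolic repelling fixed point.
\end{itemize}
\end{Proposition}

\subsection{A surface and some vector fields}

In this section $\TT^3=\RR^3/2\pi\ZZ^3$. Put
\[
G=\sin x_1+\sin x_2+\sin x_3,\qquad t=x_2+x_3,\qquad t'=x_1+x_3,\qquad Q(x)=(x_2,x_3,x_1).
\]
The set $\Sigma=\{G=0\}$ is a smooth surface. The automorphism $Q$ preserves $G$, and $t\circ Q=t'$. We have
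\[
G=\operatorname{Im}(e^{-ix_3}\zeta),\qquad \zeta=e^{it}+e^{it'}-1 .
\]
The function $\zeta$ vanishes exactly on the two circles $(t,t')=\pm(\pi/3,-\pi/3)$. Away from them we use the coordinates $(t,t',\vartheta)$, where $\vartheta=x_3-\arg\zeta$. In these coordinates $\Sigma=\{\vartheta\in\pi\ZZ\}$. They are valid near the set
\[
\cA=\{|t|\le\pi/4\}\cup\{\pi/2\le|t|\le\pi\}.
\]

On the two circles, $dG=\cos x_2\,dt+\cos x_1\,dt'$. Hence $T_x\Sigma$ contains a vector with $dt>0$ and $dt'>0$ unless $x$ belongs to
\[
B=\{\zeta=0,\ \cos x_1\cos x_2\ge0\}=\{\zeta=0,\ x_3\in[-\pi/6,\pi/6]+\pi\ZZ\}.
\]
This set consists of four arcs in the levels $t=\pm\pi/3$. Let $B_0$ be the critical set of $t|_\Sigma$. Each arc contains exactly one point of $B_0$, namely its endpoint with $\cos x_1=0$. Its other endpoint is critical for $t'|_\Sigma$. These endpoints account for all the critical points, so $B_0\subset B\cap Q(B)$.

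The points of $B_0$ are nondegenerate saddles, as one sees from
\[
G=\sin x_1+2\sin\tfrac t2\cos\tfrac{x_2-x_3}2.
\]
Near each of them there are thus coordinates $(w_1,w_2,z)$, with $z=t\mp\pi/3$, in which $\Sigma=\{z=w_1w_2\}$. We now make the following choices.

\medskip\noindent\emph{The field $W$.}
Choose a smooth vector field $W$ on $\TT^3$ such that:
\begin{itemize}
\item $W$ is tangent to $\Sigma$ and vanishes near $\{t=0\}$;
\item $dt(W)$ is a function of $t$ alone, equal to $t\mp\pi/3$ near $\pm\pi/3$;
\item near $B_0$, one has $W=\frac12(w_1\partial_{w_1}+w_2\partial_{w_2})+z\partial_z$;
\item on each arc of $B$, the field points along the arc away from $B_0$.
\end{itemize}
Once the function $dt(W)$ is fixed, these conditions are convex. They can be met locally, because $t|_\Sigma$ is a submersion off $B_0$. So $W$ exists. The points of $B_0$ are sources of $W$, and their basin of repulsion contains $B$. Choose an open neighborhood $O\subset\Sigma$ of $B$, with smooth boundary, whose closure lies in this basin and misses $\cA$. Set $V=\Sigma\setminus O$.

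\medskip\noindent\emph{The field $Y$ on the surface.}
On $\Sigma\setminus B$ choose a tangent field $Y$ with $dt(Y)=1$ and $dt'(Y)>0$, equal to $\partial_t+\frac12\partial_{t'}$ near $\cA$. Let $a(t)\partial_t$ be a vector field on the circle with exactly six zeros, all simple: repelling at $0,\pm\pi/3$ and attracting at $\pm\pi/6,\pi$.

There is an open neighborhood $O'\subset O$ of $B$ that is avoided by all forward orbits of $a(t)Y$ starting in $V$. Indeed, take a neighborhood $O_1$ of $B$ with $\overline{O_1}\subset O$. A $Y$-orbit segment joining $V$ to $\overline{O_1}$ has $t$-variation at least some $2\rho>0$, and we may take $\rho$ small. An orbit segment of $a(t)Y$ that ends within $\rho$ of a level $\pm\pi/3$ has $t$-variation at most $\rho$. So we can take for $O'$ the part of $O_1$ within $\rho$ of these two levels. Set $V'=\Sigma\setminus O'$.

\medskip\noindent\emph{The collar.}
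Near $\Sigma\setminus B_0$ choose a vector field in $\ker dt$, transverse to $\Sigma$, pointing into $\{G>0\}$, and equal to $\pm\partial_\vartheta$ near $\cA$. Its flow gives collar coordinates $(b,s)$ over a neighborhood of $V'$, with $t(b,s)=t(b)$. In a thin collar over a neighborhood of $V'$, extend $Y$ independently of $s$ and tangent to the slices $s=\mathrm{const}$. Extend it further, by a partition of unity, to a field on $\TT^3$ with
\[
dt(Y)=1,\qquad dt'(Y)>0,\qquad Y=\partial_t+\tfrac12\partial_{t'}\ \text{ near }\cA.
\]
The field $v=\partial_{t'}$ on $\cA$ is also tangent to the slices.

\begin{Lemma}\label{l.R}
There are $\eta>0$ and a diffeomorphism $R$ isotopic to $Q$ such that:
\begin{itemize}
\item $R$ preserves $\Sigma$, maps $V'$ into the interior of $V$, and $R|_\Sigma=Q|_\Sigma$ near the origin;
\item $R(b,s)=(R(b),s)$ for $b\in V'$ and $|s|\le\eta$;
\item $dt(DR\,Y)>0$ on $\TT^3$, and $dt(DR\,v)>0$ on $\cA$.
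\end{itemize}
\end{Lemma}

\begin{proof}
The set $Q(O')$ is a neighborhood of $B_0$ in $\Sigma$. For large $\tau$, the map $R_0=\exp(\tau W)\circ Q$ therefore satisfies $R_0(O')\supset\overline O$. It has the first property. It also has the third, because $R_0^*dt$ is a positive multiple of $dt'$.

The map $J(b,s)=R_0^{-1}(R_0(b),s)$ is defined near $V'\times\{0\}$. It fixes $\Sigma$ pointwise and preserves its sides. By uniqueness of tubular neighborhoods, near $V'$ it is the time-one map of a time-dependent vector field vanishing on $\Sigma$. Multiply this field by cutoff functions $\beta(b)\chi(s/\e)$, with $\beta=1$ near $V'$ and $\chi=1$ near $0$. The resulting fields are $C^1$-bounded uniformly in $\e$, and their derivatives in $b$ are $O(\e)$.

Their time-one map $J_\e$ agrees with $J$ near $V'\times\{0\}$ and fixes $\Sigma$. By the variational equation, $DJ_\e$ moves unit vectors tangent to the slices by $O(\e)$. On the support of $J_\e$, both $Y$ and $v$ are tangent to the slices. So $R=R_0J_\e$ works for small $\e$.
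\end{proof}

\subsection{Proof of Proposition \ref{p.collar}}

Choose a smooth circle map $\kappa$ with $\kappa'\ge0$, equal to $0$ outside small intervals around $\pi/6$, $-\pi/6$ and $\pi$. Require that $\kappa'>0$ at these three points, and that $\kappa$ make one, one and two turns on the respective intervals. For an integer $k\geq1$ define
\[
D_k(t,t',\vartheta)=(t,\,t'+k\kappa(t),\,\vartheta)
\]
on $\cA$, and $D_k=\Id$ elsewhere. Let $\Phi_T$ be the flow of $a(t)Y$, and let $\theta_T$ be the flow of $a(t)\partial_t$ on the circle. We take
\[
f=R\circ D_k\circ\Phi_T ,
\]
with $T$ large and then $k$ large.

\medskip\noindent\emph{Partial hyperbolicity.}
On each level of $t$, the map $\Phi_T$ is the flow of $Y$ for a time of modulus less than $2\pi$, and $D_k$ is a translation in the coordinates above. Moreover,
\[
D\Phi_T\,Y=\theta_T'\,Y,\qquad DD_k\,Y=Y+k\kappa' v.
\]
Put $m=\theta_T'\cdot(1+k\kappa'\circ\theta_T)$. By Lemma~\ref{l.R} there is $C$, independent of $T$ and $k$, such that
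\[
\|Df|_{\ker dt}\|\le C,\qquad |Df\,Y|\le Cm,\qquad dt(Df\,Y)\ge m/C .
\]
Fix a neighborhood $\mathcal I$ of the attracting zeros of $a$ on whose closure $\kappa'>0$. As $T\to\infty$, the derivative $\theta_T'$ tends to infinity uniformly on $\{\theta_T\notin\mathcal I\}$. For fixed $T$, the function $m$ tends to infinity with $k$ uniformly on $\{\theta_T\in\mathcal I\}$. So $\min m$ can be made arbitrarily large.

When $\min m$ is large, $Df$ maps the cone $\{|w|\le4C^2|dt(w)|\}$ into $\{|w|\le2C^2|dt(w)|\}$, and at least doubles $|dt|$ on it. By the cone criterion, $f$ is of type u, and $F$ is transverse to the levels of $t$.

\medskip\noindent\emph{The linear part.}
As $t'$ makes one turn, $\zeta$ has winding number $0$ for $t=\pi$ and winding number $1$ for $t=\pm\pi/6$. The orbits of $v$ in these levels thus have homology classes $(1,0,0)$ and $(0,-1,1)$, respectively. Therefore $D_k$ acts on homology by $x\mapsto x+2k(x_2+x_3)(1,-1,1)$, and
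\[
L_f=\begin{pmatrix}0&1-2k&-2k\\0&2k&1+2k\\1&2k&2k\end{pmatrix}.
\]
The characteristic polynomial is $X^3-4kX^2-1$. It has one real root, larger than $1$, and two non-real roots of modulus less than $1$.

\medskip\noindent\emph{The product region.}
Forward orbits of $\Phi$ starting in $V$ stay in $V'$. The twist $D_k$ preserves $V'$, and $R$ maps $V'$ into the interior of $V$. All three maps are products in the relevant part of the collar. Hence $f(b,s)=(f_0(b),s)$ on $V\times[-\eta,\eta]$, and $f_0(V)\subset\operatorname{int}V$.

The origin belongs to $V$ and is fixed, and $f_0=Q\Phi_T$ near it. In the coordinates $(t,t')$ on $\Sigma$, with $K=\theta_T'(0)$,
\[
Df_0(0)=\begin{pmatrix}0&1\\-1&-1\end{pmatrix}
\begin{pmatrix}K&0\\ \frac{K-1}2&1\end{pmatrix}.
\]
This matrix has determinant $K$ and trace $(K-3)/2$. As $T\to\infty$ its eigenvalues tend to $\infty$ and $2$. So the origin is repelling. \qed

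\subsection{The commuting flow}

\begin{proof}[Proof of Theorem~\ref{D}]
We may assume that $r$ is an integer. Take $f$ from Proposition~\ref{p.collar}, let $p$ be the repelling fixed point of $f_0$, and put $I=[-\eta,\eta]$.

We use an action of the affine group on $I$ that is flat at the endpoints, as in \cite{Ts}. Choose a diffeomorphism $y:(-\eta,\eta)\to\RR$ with $|y|=\exp\exp\frac1{\eta-|s|}$ near the ends. The fields $\xi=\partial_y$ and $-y\partial_y$ extend smoothly by zero. The flow $\sigma_\tau$ of the second field satisfies $(\sigma_\tau)_*\xi=e^{-\tau}\xi$. Its ergodic measures are the masses at its three fixed points, with exponents $-1,0,0$. By (F2),
\begin{equation}\label{e.sub}
\sup_I\sigma_\tau'=e^{o(\tau)}\qquad(\tau\to+\infty).
\end{equation}

Choose a small closed disc $\Delta$ around $p$ with $f_0^{-1}\Delta\subset\operatorname{int}\Delta$ and $\bigcap_{n\geq0}f_0^{-n}\Delta=\{p\}$. The open set $\Omega=\bigcup_{n\geq0}f_0^n\Delta$ is invariant and lies in $f_0(V)$. Fix a smooth function $\tau_0:V\to[0,1]$ that vanishes near $p$ and near $\partial V$ and equals $1$ on $f_0(V)\setminus\Delta$. For a large constant $S$, put $\tau=S\tau_0$ and
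\[
\psi=\exp\Big(-\sum_{j\ge1}\tau\circ f_0^{-j}\Big)\ \text{ on }\Omega,
\qquad \psi=0\ \text{ on }V\setminus\Omega .
\]
The sum is locally finite on $\Omega$, and $\psi\circ f_0=e^{-\tau}\psi$ on $V$.

On $f_0^n\Delta\setminus f_0^{n-1}\Delta$ we have $\psi\le e^{-S(n-1)}$, and at most $n+C$ terms of the sum contribute. The derivatives of $\psi$ of order at most $r$ are therefore bounded there by $C(S)e^{-Sn}M^n$, where $M$ depends only on $f_0$, $\tau_0$ and $r$. Fix $S>\log M$. All these derivatives then tend to zero at $\partial\Omega$, so $\psi$ is $C^r$.

Define $\Theta(b,s)=(b,\sigma_{\tau(b)}(s))$ on $V\times I$, and $\Theta=\Id$ elsewhere. This is a smooth diffeomorphism isotopic to the identity. Put $\hat f=f\circ\Theta$. The vector field $X=\psi(b)\,\xi$, extended by zero, is nonzero and $C^r$. The relations $\psi\circ f_0=e^{-\tau}\psi$, $(\sigma_\tau)_*\xi=e^{-\tau}\xi$ and $\hat f(\Omega\times I)=\Omega\times I$ give $\hat f_*X=X$. So the flow of $X$ lies in $\cZ^r(\hat f)$.

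It remains to check that $\hat f$ is of type u and almost dynamically coherent. The bundle $E$ of $f$ is determined by forward derivatives. On $V\times I$ it therefore contains $\partial_s$ and is independent of $s$. Hence $E$ is invariant under $\Theta$ and under $\hat f$.

Let $\nu$ be an ergodic measure of $\hat f$. Since $V\times I$ is forward invariant, it has $\nu$-measure $0$ or $1$. In the first case, $\nu$ is $f$-invariant and has the same exponents for both maps. In the second case, the exponents on $T\TT^3/E$ and on $E/\RR\partial_s$ are those of the projected measure for $f_0$, and the exponent along $\partial_s$ is nonpositive by \eqref{e.sub}. In both cases the exponent on $T\TT^3/E$ is positive and exceeds those on $E$.

By (F2), the quotient $T\TT^3/E$ is uniformly expanded and uniformly dominates $E$. The graph transform on line fields transverse to $E$ is then eventually contracting. Its fixed point is an expanded line bundle $\hat F$ that dominates $E$. Finally, the images under $f^{-n}$ of the fibration by tori have tangent planes converging uniformly to $E$. For large $n$ they give a foliation transverse to $\hat F$.
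\end{proof}

\end{document}
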